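# Haar shifts beyond balanced measures: sparse domination, exact weighted exponents, and the full weight class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conde Alonso, Pipher and Wagner proved a modified sparse bound for Haar shifts over balanced measures and characterized the corresponding weights by a class $A_p^b$. We strengthen this theory in three ways. We prove pointwise sparse domination for shifts on an arbitrary filtration. For balanced measures, we show that the optimal power of $[w]_{A_p^b}$ for shifts of complexity $(s,t)\ne(0,0)$ is $\frac{\max\{s,t\}-1}{p}+\max\{1,\frac1{p-1}\}$; the previously known power was exponential in $s+t$. Finally, we characterize the admissible weights without assuming that the measure is balanced. For $p\neq2$, this requires a new Carleson condition.

## 1. Introduction

### 1.1 Notation

Functions are real valued. Let $\mu$ be a locally finite Borel measure on $\mathbb R$ that gives positive mass to every dyadic interval. Averages and pairings are taken with respect to $\mu$. We write $I_-,I_+$ for the left and right children of $I$, $\hat I$ for its parent, and $\mathcal D_s(I)$ for its descendants of generation $s$. Put
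$$m(I)=\frac{\mu(I_-)\mu(I_+)}{\mu(I)},\qquad h_I=\sqrt{m(I)}\Big(\frac{1_{I_-}}{\mu(I_-)}-\frac{1_{I_+}}{\mu(I_+)}\Big).$$
The measure is *balanced* if $m(I)\approx m(\hat I)$ uniformly in $I$. The class $\mathrm{HS}(s,t)$ consists of the $L^2(\mu)$-bounded operators
$$T=\sum_I T_I,\qquad T_If=\sum_{J\in\mathcal D_s(I)}\sum_{K\in\mathcal D_t(I)}\alpha^I_{JK}\langle f,h_J\rangle h_K,\qquad |\alpha^I_{JK}|\le1 .$$
Throughout, $1<p<\infty$ and
$$n=\max\{s,t\},\qquad \beta=\max\Big\{\frac1{p'},\frac1{p(p-1)}\Big\}=\max\Big\{1,\frac1{p-1}\Big\}-\frac1p .$$

A weight $w$ is locally integrable and positive a.e. We set $\sigma=w^{1-p'}$ and $[w]_{A_p}=\sup_I\langle w\rangle_I\langle\sigma\rangle_I^{p-1}$. The norm of $L^u(w\,d\mu)$ is $\|\cdot\|_{u,w}$. The operator norm $\|T\|_{L^p(w)}$ is computed on bounded, compactly supported functions. Let
$$\Theta(P,P')=\frac{\sqrt{m(P)m(P')}}{\mu(P)\mu(P')}\,w(P)^{1/p}\sigma(P')^{1/p'} .$$
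The two characteristics of [CPW] have the form $\max\{[w]_{A_p},\sup\Theta(P,P')^p\}$. For $[w]_{A_p^b}$, the supremum is over pairs in which one interval is a child of the sibling of the other. For $[w]_{A_p^N}$, it is over pairs at distance at most $N+2$ in the dyadic tree.

### 1.2 Previous results

Balanced measures were introduced by López-Sánchez, Martell and Parcet [LMP]. For atomless balanced $\mu$, Conde Alonso, Pipher and Wagner [CPW] proved a modified bilinear sparse bound. They deduced that the shifts with $s+t\le N$, where $N\geq1$, are uniformly bounded on $L^p(w)$ exactly when $w\in A_p^b$. They also showed that
$$[w]_{A_p^N}\lesssim[w]_{A_p^b}^{2^{N-1}}.\tag{1}$$
They left open the sharp weighted bounds and the case of general, possibly nonatomic, filtrations.

Benito-de la Cigoña, Borges, D'Emilio, Pasquariello and Wagner [BBDPW] obtained pointwise and convex body domination in $\mathbb R^d$. Their results cover balanced Haar systems, and also shifts over general measures whose block kernels are $O(1/\mu(I))$. Commutator bounds, in which the exponent $2^{N-1}$ reappears, are proved in [DLWW].

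The best scalar estimate I know is due to Gonçalves and Lorist [GL]. For balanced $\mu$ and $s+t\le N$,
$$\|T\|_{L^p(w)}\lesssim[w]_{A_p^N}^{1/p}\big([\sigma]_{A_\infty}^{1/p}+[w]_{A_\infty}^{1/p'}\big).$$
They note that the optimal dependence on $N$ remains open. Combined with (1), their estimate gives
$$\|T\|_{L^p(w)}\lesssim[w]_{A_p}^{\beta}\,[w]_{A_p^b}^{2^{s+t-1}/p}.\tag{2}$$

For general measures, Vuorinen [V] characterized two-weight bounds for dyadic shifts by quadratic testing conditions. Those conditions test the operator on families of indicators, and do not give an explicit class of weights.

### 1.3 New results

Let $(\Omega,\mu)$ be a finite measure space with an arbitrary filtration $(\mathcal F_k)_{k\ge0}$. Let $E_k$ be the conditional expectations and $\Delta_k=E_{k+1}-E_k$. A *normalized shift of complexity $(s,t)$* is a finite sum $T=\sum_kT_k$ of linear contractions of both $L^1$ and $L^\infty$ such that
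$$T_k=\Delta_{k+t}T_k\Delta_{k+s},\qquad T_k(1_Hf)=1_HT_kf\quad(H\in\mathcal F_k).$$
Put $T^\#f=\max_l|\sum_{k\le l}T_kf|$. For $w,\sigma\in L^1$, put $[w]_{A_p}=\sup_k\|E_kw\,(E_k\sigma)^{p-1}\|_\infty$. As in [DP], stopping times $\tau_0\le\tau_1\le\cdots$ are called *sparse* if $E_{\tau_j}1_{\{\tau_{j+1}<\infty\}}\le\frac12$ on $\{\tau_j<\infty\}$.

**Theorem A (arbitrary filtrations).** *Let $T$ be a normalized shift.*

*(a) For $f\in L^1$ there are sparse sequences $(\tau^\rho_j)_j$, $0\le\rho\le n$, such that, with $S^\rho_{jk}=\{\tau_j^\rho=k+n+1\}$,*
$$T^\#f\le\sum_{\rho=0}^n\Big(56\sum_{j\ge0}1_{\{\tau^\rho_j<\infty\}}E_{\tau^\rho_j}|f|+\sum_{j\ge1}\sum_{k\geq 0}1_{S^\rho_{jk}}\big|T_k(1_{S^\rho_{jk}}f)\big|\Big).$$

*(b) For $w\in A_p$,*
$$\|T^\#\|_{L^p(w)}\le C_p\,(n+1)\,[w]_{A_p}^\beta\Big([w]_{A_p}^{1/p}+\sup_k\|T_k\|_{L^p(w)}\Big).$$

The second sum in (a) plays the role of the off-diagonal form in [CPW]. No regularity, atomicity or bounded branching is assumed.

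**Theorem B (exact exponents).** *Let $n\ge1$. If $\mu$ is balanced and $T\in \mathrm{HS}(s,t)$, then*
$$\|T\|_{L^p(w)}\lesssim_{p,n,\mu}[w]_{A_p}^{\beta}\,[w]_{A_p^b}^{n/p}.\tag{3}$$
*Conversely, there is a single atomless balanced measure with the following property. For each $p$ and $(s,t)\neq(0,0)$ there is $T\in\mathrm{HS}(s,t)$ such that, for all $1\le A\le Q$, some weight satisfies*
$$[w]_{A_p}\lesssim A,\qquad[w]_{A_p^b}\lesssim Q,\qquad\|T\|_{L^p(w)}\gtrsim A^\beta Q^{n/p},$$
*with constants depending only on $p$ and $n$.*

Taking $A=Q$ shows that the optimal power of $[w]_{A_p^b}$ is $\frac{n-1}p+\max\{1,\frac1{p-1}\}$. For $p=2$ this is $(\max\{s,t\}+1)/2$, whereas (2) gives $(2^{s+t-1}+1)/2$. We also show that the optimal exponent in (1) is $N$.

Theorem B concerns exponents. We do not optimize the multiplicative constant in (3), nor refine $[w]_{A_p}^\beta$ to $A_\infty$ characteristics.

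Call $J$ and $K$ *adjacent* if one is a child of the other. Let $\mathcal B_\lambda$ be the set of $K$ for which $\|h_K\|_{2,w}\ge\lambda\|h_J\|_{2,w}$ for some adjacent $J$. For $p>2$, define $r$ by $\frac1r=\frac12-\frac1p$.

**Theorem C (no balance hypothesis).** *Let $\mu$ be any measure as in §1.1, and let $N\ge1$ and $p\ge2$. The Haar shifts with $s+t\le N$ are uniformly bounded on $L^p(w)$ if and only if $w\in A_p$ and, for some $\lambda>0$, the following hold:*

*(i) $\|h_K\|_{p,w}\le\lambda\|h_J\|_{p,w}$ for all adjacent $J,K$;*

*(ii) if $p>2$, then*
$$\sup_R\frac1{w(R)}\sum_{K\in\mathcal B_\lambda,\ K\subseteq R}\Big(\frac{\|h_K\|_{2,w}}{\|h_K\|_{p,w}}\Big)^r<\infty .$$

*For $p<2$, the criterion is that $w\in A_p$ and that (i) and (ii) hold for $(p',\sigma)$.*

Theorem C follows from a two-sided norm formula for each individual shift in any dimension (Theorem D in §4). In §5 we show that (ii) cannot be omitted, and that unbalanced measures can carry admissible weights when $p\ne2$.

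## 2. Proof of Theorem A

The stopping construction follows Lacey's treatment of martingale transforms [L]. The difference is that the jump at each stopping time is kept as an operator and later estimated by its weighted norm.

We first separate scales in the usual way. Fix $\rho\in\{0,\dots,n\}$ and let $\mathcal G_i=\mathcal F_{\rho+i(n+1)}$, with conditional expectations $\mathbb E_i$. For $i\ge1$ put
$$D_i=\mathbb E_i-\mathbb E_{i-1},\qquad U_i=T_{\rho+(i-1)(n+1)}.$$
Then $U_i=D_iU_iD_i$. By approximation, $U_i$ commutes with $\mathcal G_{i-1}$-measurable multipliers whenever the functions involved are integrable. By interpolation, it is an $L^2$ contraction.

Choose $M$ with $U_i=0$ for $i>M$, and put $U^\#f=\max_{l\le M}|\sum_{i\le l}U_if|$. Since $T^\#f$ is at most the sum over $\rho$ of these functions, it suffices to treat $U^\#$. We use the convention $\inf\emptyset=\infty$.

**Lemma 1.** $\mu(U^\#g>\lambda)\le13\|g\|_1/\lambda$.

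*Proof.* We use Gundy's decomposition in the form given in [B]. Let $g_i=\mathbb E_ig$, $d_i=D_ig$ and $\tau=\inf\{0\le i\le M:|g_i|>\lambda\}$. Then
$$\mu(\tau<\infty)\le\frac{\|g\|_1}\lambda,\qquad\sum_{i=1}^M\|d_i1_{\{\tau=i\}}\|_1\le2\|g\|_1,\qquad\sum_{i=1}^M\|d_i1_{\{\tau>i\}}\|_2^2\le2\lambda\|g\|_1 .$$
The first bound is Doob's inequality. The second holds because $|d_i|\le2|g_i|$ on $\{\tau=i\}$. For the third, put $\nu=\min\{\tau,M+1\}$ and integrate over $\{\nu\ge1\}$ the identity
$$g_0^2+\sum_{1\le i<\nu}d_i^2+g_{\nu-1}^2=2g_{\nu-1}g_\nu-2\sum_{1\le i\le\nu}g_{i-1}d_i .$$
The last sum has integral zero, $|g_{\nu-1}|\le\lambda$, and $\|g_\nu\|_1\le\|g\|_1$.

Since $\{\tau<i\}\in\mathcal G_{i-1}$, on $\{\tau=\infty\}$ we have
$$U_ig=U_i(d_i1_{\{\tau>i\}})+U_i(d_i1_{\{\tau=i\}}).$$
The first terms are martingale differences. By Kolmogorov's inequality, their maximal partial sum exceeds $\lambda/2$ on a set of measure at most $8\|g\|_1/\lambda$. By Chebyshev's inequality, the second terms contribute at most $4\|g\|_1/\lambda$. ∎

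### 2.1 Domination

Let $\tau_0=0$. Given $\tau_j$, write $X_j=\{\tau_j<\infty\}$, let $\mathsf E_j$ be conditional expectation onto $\mathcal G_{\tau_j}$, and put $a_j=\mathsf E_j|f|$. Define
$$\tau_{j+1}=\inf\Big\{\tau_j<l\le M:\ \max\Big(\mathbb E_l|f|,\ \Big|\sum_{\tau_j<i\le l}U_if\Big|\Big)>28a_j\Big\}.$$

Where $a_j=0$, we have $\tau_{j+1}=\infty$. Let $H\in\mathcal G_k$ be contained in $\{\tau_j=k,\ a_j>0\}$. The function $g=1_Hf/a_j$ has $\|g\|_1=\mu(H)$. Apply Doob's inequality to $|g|$, and Lemma 1 to $g$ and the operators $(U_i)_{i>k}$. This gives $\mu(H\cap X_{j+1})\le\frac{1+13}{28}\mu(H)$. Hence $(\tau_j)$ is sparse.

To estimate a jump, let $S=\{\tau_{j+1}=i\}$ and $S'=\{\tau_j<i\le\tau_{j+1}\}\in\mathcal G_{i-1}$. Since $U_i=U_i\mathbb E_i$,
$$1_SU_if=1_SU_i(1_Sf)+1_SU_i(1_{S'\setminus S}\,\mathbb E_if).$$
The last argument is bounded in modulus by the $\mathcal G_{i-1}$-measurable function $28a_j1_{S'}$. So the last term is at most $28a_j$ in modulus.

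Now split any partial sum of $\sum U_if$ at the stopping times. The portion after $\tau_j$ and strictly before $\tau_{j+1}$ is at most $28a_j$ in modulus. Therefore
$$U^\#f\le\sum_{j\ge0}\big(56\,a_j1_{X_j}+\Gamma_{j+1}\big),\qquad\Gamma_{j}=\sum_i1_{\{\tau_j=i\}}\big|U_i(1_{\{\tau_j=i\}}f)\big| .\tag{4}$$
Taking $\tau^\rho_j=\rho+(n+1)\tau_j$ proves (a).

### 2.2 The weighted estimate

Put $A=[w]_{A_p}$ and $B=\sup_k\|T_k\|_{L^p(w)}$. Write $f=F\sigma$, so that $\|f\|_{p,w}=\|F\|_{p,\sigma}$, and let $0\le G\in L^{p'}(w)$. Superscripts will denote weighted conditional expectations. Set
$$u_j=\max_{l\le j}\mathsf E_l^\sigma|F|,\qquad v_j=\max_{l\le j}\mathsf E^w_lG,\qquad u=\sup_j u_j,\qquad v=\sup_j v_j,$$
$$\Phi_j=\int_{X_j}\big(\mathsf E_j(u_{j+1}^p\sigma)\big)^{1/p}\big(\mathsf E_j(v_{j+1}^{p'}w)\big)^{1/p'}d\mu .$$

*Step 1: the averages.* The $A_p$ condition gives
$$\int_{X_j}a_jGw\,d\mu\le\int_{X_j}u_jv_j\,\mathsf E_j\sigma\,\mathsf E_jw\,d\mu\le A^{1/p}\Phi_j.\tag{5}$$

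*Step 2: the jumps.* Let $H\in\mathcal G_{\tau_j}$ and $S=\{\tau_{j+1}=i\}$. The set $H\cap\{\tau_j<i\}$ belongs to $\mathcal G_{i-1}$, and $f$ and $\sigma\mathbb E_i^\sigma F$ have the same image under $\mathbb E_i$. Hence
$$1_{H\cap S}\,U_i(1_Sf)=1_S\,U_i(1_{H\cap S}\,\sigma\,\mathbb E^\sigma_iF).$$
Take $p$-th powers of the $L^p(w)$ norms, use $\sigma^pw=\sigma$, and sum over $i$. We obtain $\int_H\Gamma_{j+1}^pw\,d\mu\le B^p\int_Hu_{j+1}^p\sigma\,d\mu$. That is,
$$\mathsf E_j(\Gamma_{j+1}^pw)\le B^p\,\mathsf E_j(u_{j+1}^p\sigma).$$
The function $\Gamma_{j+1}$ is $\mathcal G_{\tau_{j+1}}$-measurable and supported in $X_j$. The conditional Hölder inequality therefore yields
$$\int\Gamma_{j+1}Gw\,d\mu\le\int_{X_j}\Gamma_{j+1}v_{j+1}w\,d\mu\le B\,\Phi_j.\tag{6}$$

*Step 3: summation.* We combine Moen's argument [M] with telescoping. The sets $Z_j=X_j\setminus X_{j+1}$ are disjoint. On $X_j$ put
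$$x=\frac{\mathsf E_jw}{\mathsf E_j(w1_{Z_j})}\ge1,\qquad y=\frac{\mathsf E_j\sigma}{\mathsf E_j(\sigma1_{Z_j})}\ge1 .$$
Sparseness and Hölder's inequality give $\frac12\le\mathsf E_j1_{Z_j}\le A^{1/p}x^{-1/p}y^{-1/p'}$. By the definition of $\beta$,
$$x^{1/p'}y^{1/p}\le(x^{1/p}y^{1/p'})^{p\beta}\le2^{p\beta}A^\beta .$$
Define the nonnegative functions
$$\phi_j=u_j^p1_{Z_j}+u_{j+1}^p-u_j^p,\qquad\psi_j=v_j^{p'}1_{Z_j}+v_{j+1}^{p'}-v_j^{p'} .$$
Since $u_j,v_j$ are $\mathcal G_{\tau_j}$-measurable and $x,y\ge1$, on $X_j$ we have
$$\mathsf E_j(u_{j+1}^p\sigma)\le y\,\mathsf E_j(\phi_j\sigma),\qquad\mathsf E_j(v_{j+1}^{p'}w)\le x\,\mathsf E_j(\psi_jw).$$
Also $\sum_j\phi_j\le2u^p$ and $\sum_j\psi_j\le2v^{p'}$. The inequalities of Hölder and Doob now give
$$\sum_j\Phi_j\le2^{p\beta+1}A^\beta\|u\|_{p,\sigma}\|v\|_{p',w}\le C_pA^\beta\|f\|_{p,w}\|G\|_{p',w}.$$
Together with (4)–(6) and duality, this proves (b). ∎

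## 3. Proof of Theorem B

In this section, constants may depend on $p$, $n$ and the balance constant.

### 3.1 The upper bound

Suppose $P$ and $P'$ lie boundedly many generations below $V$. Balance and $m\le\mu$ give $\sqrt{m(P)m(P')}\lesssim\min\{\mu(P),\mu(P')\}$. Consequently,
$$\Theta(P,P')^p\lesssim\langle w\rangle_P\langle\sigma\rangle_{P'}^{p-1},\tag{7}$$
$$\Theta(P,P')\lesssim\frac{\mu(V)}{\max\{\mu(P),\mu(P')\}}\,[w]_{A_p}^{1/p}.\tag{8}$$

**Lemma 2.** *If $n\geq1$ and $P,P'\subseteq I$ lie at most $n+1$ generations below $I$, then $\Theta(P,P')^p\lesssim[w]_{A_p^b}^n$.*

*Proof.* Put $Q=[w]_{A_p^b}$ and $H_0=I$. For $1\le k\le n+1$, let $H_k$ be a child of $H_{k-1}$ of largest measure, and let $L_k$ be the other child. Then
$$\mu(H_k)\ge2^{-k}\mu(I),\qquad\mu(L_k)\approx m(H_{k-1})\approx m(I).$$
If $P$ or $P'$ is one of the $H_k$, apply (8) with $V=I$.

Otherwise $P\subseteq L_i$ and $P'\subseteq L_j$ for some $i,j$. Since $\mu(P),\mu(P')\gtrsim m(I)$,
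$$\Theta(P,P')^p\lesssim\theta(i,j):=\langle w\rangle_{L_i}\langle\sigma\rangle_{L_j}^{p-1}\approx\Theta(L_i,L_j)^p .$$
We have $1\le\theta(i,i)\le Q$. Also $\theta(i,i\pm1)\lesssim Q$, because $L_{k+1}$ is a child of the sibling of $L_k$. Finally,
$$\theta(i,j)\le\theta(i,j)\theta(l,l)=\theta(i,l)\theta(l,j).$$
Hence $\theta(i,j)\lesssim Q^{\max\{1,|i-j|\}}\le Q^n$. ∎

To prove (3), we may assume by $L^2(\mu)$ convergence and Fatou's lemma that only finitely many $T_I$ are nonzero. Work on a finite union of dyadic intervals of equal length that contains all these $I$, with its dyadic filtration. Let $T_k$ be the sum of the $T_I$ in generation $k$. This is a direct sum over disjoint intervals.

Since $\|h_J\|_1=2m(J)^{1/2}$ and $\|h_J\|_\infty\le m(J)^{-1/2}$, balance shows that a fixed multiple of $T$ is a normalized shift. For $J\in\mathcal D_s(I)$ and $K\in\mathcal D_t(I)$, Lemma 2 gives
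$$\|h_K\|_{p,w}\|h_J\|_{p',\sigma}\lesssim\sum_{P\in\mathcal D_1(K)}\sum_{P'\in\mathcal D_1(J)}\Theta(P,P')\lesssim[w]_{A_p^b}^{n/p}.$$
Thus $\|T_k\|_{L^p(w)}\lesssim[w]_{A_p^b}^{n/p}$, and Theorem A(b) gives (3).

### 3.2 The lower bound

The construction uses a chain of intervals with light siblings, as in the examples of [LMP, CPW]. We repeat the whole chain inside its lightest sibling.

**The measure.** Use Lebesgue measure on $(-\infty,2)$. For each integer $\ell\ge2$, define $\mu$ on $P_0=[\ell,\ell+1)$ as follows. Put
$$\varepsilon=2^{-\ell-3},\qquad c_k=\varepsilon2^{|k-\ell|}\quad(1\le k\le2\ell-1).$$
Then $c_1=c_{2\ell-1}=\frac1{16}$ and $\sum_k c_k<\frac14$.

Given $P_i$, let $H^i_k$ be the leftmost member of $\mathcal D_k(P_i)$. Put $R^i_k=(H^i_{k-1})_+$ and $P_{i+1}=R_\ell^i$. Spread mass $c_k\varepsilon^i$ uniformly over $R^i_k$ for $1\le k\le 2\ell-1$, $k\ne\ell$. Spread mass $(1-\sum_k c_k)\varepsilon^i$ uniformly over $H^i_{2\ell-1}$. The resulting measure is absolutely continuous, and for $1\le k\le2\ell-1$,
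$$\mu(P_i)=\varepsilon^i,\qquad\mu(R_k^i)=c_k\varepsilon^i,\qquad\tfrac34\varepsilon^i\le\mu(H_k^i)\le\varepsilon^i.$$

It follows that $m(H^i_{k-1})\approx c_k\varepsilon^i\approx m(R^i_k)$ and $m(H^i_{2\ell-1})\approx\varepsilon^i$. Also $m(I)=\mu(I)/4$ if $\mu$ is uniform on $I$ or if $|I|>1$. So $\mu$ is balanced, with an absolute constant.

**The shift.** For each $\ell>n$ and $i\ge0$, choose $I_i$ and $J_i\in\mathcal D_s(I_i)$ as follows.

- If $t=n$, let $I_i=H^i_{\ell-1-n}$ and let $J_i$ be the rightmost member of $\mathcal D_s(I_i)$. Then $(J_i)_+\subseteq R^i_{\ell-n}$.
- If $s=n>t$, let $I_i=H^i_{\ell-1}$ and $J_i=H^i_{\ell-1+n}$. Then $(J_i)_+=R^i_{\ell+n}$.

Let $K_i$ be the member of $\mathcal D_t(I_i)$ that contains $P_{i+2}$. Its child containing $P_{i+2}$ is $P_{i+1}$ or $H_t^{i+1}$, so that child has measure $\approx\varepsilon^{i+1}$. By balance, $m(J_i)\approx m(K_i)\approx\varepsilon^{i+1}$. Hence
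$$\sqrt{m(J_i)}\,|h_{K_i}|\approx1\quad\text{on }P_{i+2},\tag{9}$$
and the sign of $h_{K_i}$ there does not depend on $i$. Define
$$T=\sum_{\ell>n}\sum_{i\ge0}\langle\,\cdot\,,h_{J_i}\rangle h_{K_i}\in\mathrm{HS}(s,t).$$

**The weight.** Let $1\le A\le Q$. We may assume $Q\ge4$. Fix $\ell>n$ with $\varepsilon^{-1}\ge Q^n$, and put
$$\vartheta=1-\frac1{2A},\qquad\lambda_i=(\vartheta/\varepsilon)^i,\qquad\omega_k=\max\{1,\ A\varepsilon^{-1}Q^{-|k-\ell|}\}.$$
Let $w=1$ outside $P_0$. Let $w=\lambda_i$ on $H^i_{2\ell-1}$, and $w=\lambda_i\omega_k$ on $R_k^i$ for $1\le k\le 2\ell-1$, $k\ne\ell$. Then
$$\tfrac34\vartheta^i\le w(P_i\setminus P_{i+1})\le\vartheta^i\Big(1+2A\sum_{j\ge1}(2/Q)^j\Big)\le9\vartheta^i.$$
Therefore
$$w(P_i)\approx A\vartheta^i,\qquad\langle w\rangle_{P_i}\approx A\lambda_i,\qquad w\ge\lambda_i\ \text{ on }P_i.\tag{10}$$

The only dyadic intervals on which $w$ is not constant are the strict ancestors of $P_0$ and the $H_k^i$ with $0\le k\le2\ell-2$. On each such interval $V$, (10) gives $\langle w\rangle_V\lesssim A\operatorname{ess\,inf}_Vw$. Thus $[w]_{A_p}\lesssim A$.

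Next let $(P,P')$ be a pair in the definition of $[w]_{A_p^b}$, with smallest common ancestor $V$. If $w$ is constant on $V$, then $\Theta(P,P')\lesssim1$ by (7). If one of $P,P'$ has measure at least $\mu(V)/4$, then $\Theta(P,P')^p\lesssim A$ by (8).

The only remaining pairs are $(R^i_k,R^i_{k'})$ with $|k-k'|=1$ and $1\le k,k'\le2\ell-1$. For these, (7) and (10) give
$$\Theta(R^i_k,R^i_{k'})^p\lesssim\begin{cases}\omega_k/\omega_{k'}\le Q,&k'\ne\ell,\\ \lambda_i\omega_{\ell\pm1}/\lambda_{i+1}\le2,&k'=\ell.\end{cases}$$
Hence $[w]_{A_p^b}\lesssim Q$.

**The test function.** Let $M=\lceil A\rceil$ and $f=\sum_{i<M}1_{(J_i)_+}$. The summands have disjoint supports, so
$$\|f\|_{p,w}^p\le\sum_{i<M}w(R^i_{\ell\pm n})\le2^nMAQ^{-n}.$$
For $i\ge M$ we have $\langle f,h_{J_i}\rangle=0$. For $i<M$,
$$\langle f,h_{J_i}\rangle=\sqrt{m(J_i)}\big(\langle f\rangle_{(J_i)_-}-1\big)\le-\tfrac12\sqrt{m(J_i)}.$$
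Indeed, $f\le1_{P_{i+1}}$ on $(J_i)_-$. This interval meets $P_{i+1}$ only when $s=0$. In that case it equals $H^i_{\ell-n}$, and the average is at most $4\varepsilon/3$.

By (9), $|Tf|\gtrsim M$ on $P_{M+1}$. By (10), $w(P_{M+1})\approx A$. Therefore
$$\|T\|_{L^p(w)}^p\gtrsim\frac{M^pA}{MAQ^{-n}}\ge A^{p-1}Q^n .\tag{11}$$
This holds for every $1<p<\infty$, and it is the required bound when $p\ge2$.

For $p<2$, run the construction with exponent $p'$, complexity $(t,s)$ and parameters $A^{p'-1},Q^{p'-1}$. Call the resulting weight $\sigma$ and the resulting shift $\widetilde T$. Put $w=\sigma^{1-p}$. Then $[w]_{A_p}=[\sigma]_{A_{p'}}^{p-1}\lesssim A$ and $[w]_{A^b_p}=[\sigma]_{A^b_{p'}}^{p-1}\lesssim Q$. By (11), the shift $\widetilde T^*\in\mathrm{HS}(s,t)$ satisfies
$$\|\widetilde T^*\|_{L^p(w)}=\|\widetilde T\|_{L^{p'}(\sigma)}\gtrsim A^{1/(p(p-1))}Q^{n/p}.$$
This proves Theorem B. ∎

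**Corollary.** *For balanced $\mu$ and $N\ge1$, we have $[w]_{A_p^N}\lesssim[w]_{A_p^b}^N$. The exponent $N$ cannot be lowered in general.*

*Proof.* Nested pairs are covered by (8). Disjoint intervals at distance at most $N+2$ lie at most $N+1$ generations below their smallest common ancestor, so Lemma 2 applies. In the example with $n=N$, the intervals $R^0_\ell$ and $R^0_{\ell+N}$ are at distance $N+2$, and $\Theta(R^0_\ell,R^0_{\ell+N})^p\approx Q^N$. ∎

In particular, the characteristics $[w]_{A_p^N}$ for different $N$ are not comparable in general, as suspected in [CPW, Remark 3.4].

## 4. Arbitrary measures

### 4.1 A norm formula for individual shifts

Let $\mu$ be any locally finite Borel measure on $\mathbb R^d$, and discard the dyadic cubes of measure zero. Put
$$\Delta_Jf=\sum_{J'\in\mathcal D_1(J)}(\langle f\rangle_{J'}-\langle f\rangle_J)1_{J'},\qquad\mathcal X_I^s=\sum_{J\in\mathcal D_s(I)}\operatorname{ran}\Delta_J .$$
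The algebraic direct sum $\mathcal X=\bigoplus_I\mathcal X_I^s$ does not depend on $s$. A *generalized shift* is any linear map $T:\mathcal X\to\mathcal X$ with $T\mathcal X^s_I\subseteq\mathcal X_I^t$ for all $I$. No size condition is imposed. Let $\|T\|_{\mathcal X}$ be its norm on $(\mathcal X,\|\cdot\|_{p,w})$.

For $w\in A_p$, the finite multipliers $\sum\alpha_J\Delta_J$ with $|\alpha_J|\le1$ are uniformly bounded on $L^p(w)$ [TTV, L]. This also follows from Theorem A(b), since $\|\Delta_k\|_{L^p(w)}\le2[w]_{A_p}^{1/p}$. Apply a Haar shift to the finite Haar projections of a function and use Fatou's lemma. This gives
$$\|T\|_{L^p(w)}\approx_{p,[w]_{A_p}}\|T\|_{\mathcal X}\qquad(T\in\mathrm{HS}(s,t)).\tag{12}$$

For $\lambda>0$, define the finite-dimensional quantity
$$\gamma_I(\lambda)=\max\big\{\|Tg\|_{2,w}:\ g\in\mathcal X_I^s,\ \|g\|_{p,w}\le1,\ \|Tg\|_{2,w}\ge\lambda\|g\|_{2,w}\big\}.$$
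The constraint set is compact and contains $0$. The function $\gamma_I$ is nonincreasing in $\lambda$.

**Theorem D.** *Let $p\ge2$, let $w\in A_p$, and let $T$ be a generalized shift. Then $\|T\|_{\mathcal X}$ is comparable to the infimum of the $\lambda>0$ such that*
$$\|Tg\|_{p,w}\le\lambda\|g\|_{p,w}\quad\text{for all $I$ and all }g\in\mathcal X^s_I,\tag{L}$$
*and, if $p>2$,*
$$\sum_{I\subseteq R}\gamma_I(\lambda)^r\le\lambda^rw(R)\quad\text{for all }R.\tag{C}$$
*The constants depend only on $p$, $n$ and $[w]_{A_p}$.*

The proof rests on the Burkholder–Rosenthal inequality [B]. The key point is to use martingale differences for $\mu$ but to condition with respect to $w\,d\mu$. For $f=\sum f_I\in\mathcal X$ with $f_I\in\mathcal X_I^s$, put
$$\mathcal S_s(f)=\Big\|\Big(\sum_I\|f_I\|_{2,w}^2\frac{1_I}{w(I)}\Big)^{1/2}\Big\|_{p,w},\qquad\mathcal L_s(f)=\Big(\sum_I\|f_I\|_{p,w}^p\Big)^{1/p}.$$

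**Lemma 3.** *For $p\ge2$ and $w\in A_p$, we have $\|f\|_{p,w}\approx\mathcal S_s(f)+\mathcal L_s(f)$, with constants depending only on $p$, $s$ and $[w]_{A_p}$.*

*Proof.* Put $q=p/2$. Let $z_k$ be the sum of $f_I^2$ over cubes of generation $k$. Let $Z=\sum_k z_k$ and $Y=\sum_k E_k^wz_k$. The multiplier bound and Khintchine's inequality give $\|f\|_{p,w}^2\approx\|Z\|_{q,w}$. Moreover,
$$\mathcal S_s(f)^2=\|Y\|_{q,w},\qquad\mathcal L_s(f)^p=\sum_k\|z_k\|_{q,w}^q .$$
The case $q=1$ is immediate, so let $q>1$.

We have $\sum_k z_k^q\le Z^q$. Also $\|Y\|_{q,w}\le q\|Z\|_{q,w}$, by duality with Doob's inequality. This proves one direction.

For the other, let $Z_k=\sum_{j\le k}z_j$. Then
$$Z^q\le q\sum_kz_kZ_k^{q-1}\lesssim\sum_kz_kZ_{k-s-1}^{q-1}+\sum_k(z_{k-s}+\dots+z_k)^q .$$
The function $Z_{k-s-1}$ is constant on cubes of generation $k$. Integrating against $w\,d\mu$ therefore gives
$$\int Z^qw\,d\mu\lesssim\int YZ^{q-1}w\,d\mu+\mathcal L_s(f)^p.$$
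Young's inequality and absorption finish the proof. ∎

*Proof of Theorem D.* The components of $Tf$ in the spaces $\mathcal X^t_I$ are the $Tf_I$. For $p=2$ we have $\mathcal S_s=\mathcal L_s$, and the theorem follows from Lemma 3. Let $p>2$ and write $\gamma_I=\gamma_I(\lambda)$.

*Sufficiency.* Condition (L) gives $\mathcal L_t(Tf)\le\lambda\mathcal L_s(f)$. By the definition of $\gamma_I$,
$$\|Tf_I\|_{2,w}^2\le\lambda^2\|f_I\|_{2,w}^2+\gamma_I^2\|f_I\|_{p,w}^2 .$$
The exponent dual to $p/2$ is $r/2$. Let $g\ge0$ with $\|g\|_{r/2,w}=1$, and let $\langle g\rangle_I^w$ denote its weighted average. By Hölder's inequality, (C) and the dyadic Carleson embedding theorem for $w\,d\mu$,
$$\sum_I\gamma_I^2\|f_I\|_{p,w}^2\langle g\rangle_I^w\le\mathcal L_s(f)^2\Big(\sum_I\gamma_I^r(\langle g\rangle^w_I)^{r/2}\Big)^{2/r}\lesssim\lambda^2\mathcal L_s(f)^2 .$$
By duality, $\mathcal S_t(Tf)\lesssim\lambda(\mathcal S_s(f)+\mathcal L_s(f))$. Lemma 3 now gives $\|T\|_{\mathcal X}\lesssim\lambda$.

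*Necessity.* By Lemma 3, there is $C_0\ge1$ with
$$\mathcal S_t(Tf)\le C_0\|T\|_{\mathcal X}\big(\mathcal S_s(f)+\mathcal L_s(f)\big).$$
Take any $\lambda>2C_0\|T\|_{\mathcal X}$. Then (L) holds.

Choose maximizers $g_I$ for $\gamma_I$, and let $f=\sum x_Ig_I$ be a finite sum. The constraints on $g_I$ give $\lambda\mathcal S_s(f)\le\mathcal S_t(Tf)$ and $\mathcal L_s(f)\le\|x\|_{\ell^p}$. We can therefore absorb the term $\mathcal S_s(f)$, and obtain
$$\mathcal S_t(Tf)\le\lambda\|x\|_{\ell^p}.$$
Let $x_I=\gamma_I^{r/p}$ on a finite family of subcubes of $R$, and let $\Sigma=\sum\gamma_I^r$ over that family. Since $r=2+2r/p$, Hölder's inequality gives
$$\Sigma=\int_R\sum_I\gamma_I^2x_I^2\frac{1_I}{w(I)}\,w\,d\mu\le w(R)^{2/r}\mathcal S_t(Tf)^2\le\lambda^2w(R)^{2/r}\Sigma^{2/p}.$$
Hence $\Sigma\le\lambda^rw(R)$, which proves (C). ∎

### 4.2 Proof of Theorem C

*Necessity of $A_p$.* The multiplier $\sum_{J\subseteq I}\Delta_J$ belongs to $\mathrm{HS}(0,0)$ and maps $f$ to $1_I(f-\langle f\rangle_I)$. Uniform boundedness therefore implies
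$$|\langle f\rangle_I|\,w(I)^{1/p}\le C\|f\|_{p,w}.$$
Taking $f=1_I(w+\delta)^{1-p'}$ and letting $\delta\downarrow0$ gives $w\in A_p$. This argument works for all $p$. Adjoints exchange $\mathrm{HS}(s,t)$ and $\mathrm{HS}(t,s)$, so we may now assume that $w\in A_p$ and $p\ge2$.

*Reduction to four shifts.* Put
$$W_\pm=\sum_I\langle\,\cdot\,,h_I\rangle h_{I_\pm},\qquad V_\pm=\sum_I\langle\,\cdot\,,h_{I_\pm}\rangle h_I .$$
Split $T\in\mathrm{HS}(s,t)$ into $2^{s+t}$ pieces according to the positions of $J$ and $K$ inside $I$. Each piece is a composition of $s$ operators $V_\pm$, one multiplier, and $t$ operators $W_\pm$. By (12), uniform boundedness for $s+t\le N$ is equivalent to boundedness of these four shifts on $\mathcal X$.

*Application of Theorem D.* Each block of these shifts has the form $\langle\,\cdot\,,h_J\rangle h_K$ with $J,K$ adjacent, and every ordered adjacent pair occurs. The Haar functions spanning $\mathcal X_I^s$ have disjoint supports. Hence (L) for all four shifts is exactly (i). This settles the case $p=2$.

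For $p>2$, the same disjointness gives
$$\gamma_I(\lambda)=\begin{cases}\|h_K\|_{2,w}/\|h_J\|_{p,w}&\text{if }\|h_K\|_{2,w}\ge\lambda\|h_J\|_{2,w},\\0&\text{otherwise.}\end{cases}$$
Under (i), $\|h_J\|_{p,w}\approx\|h_K\|_{p,w}$. Each $K$ has three adjacent intervals, and all of them lie in $R$ if $K\subsetneq R$. The term $K=R$ is harmless, because Hölder's inequality gives
$$\big(\|h_K\|_{2,w}/\|h_K\|_{p,w}\big)^r\le w(K).\tag{13}$$
So under (i), condition (ii) is equivalent to $\sum_{I\subseteq R}\gamma_I(\lambda)^r\le Cw(R)$ for all four shifts and some $C$. This bound is implied by (C). Conversely, it implies (C) after increasing $\lambda$, since $\gamma_I$ is nonincreasing. Theorem D completes the proof. ∎

## 5. Two examples

Fix $p>2$. Let $\mathcal E$ be a family of dyadic subintervals of $[0,1)$ with lengths in $\{4^{-j}:j\ge1\}$. Let $\mu$ be Lebesgue measure outside $[0,1)$, and let $\mu([0,1))=1$. Inside $[0,1)$, prescribe
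$$\mu(I_+)=|I|\,\mu(I)\quad(I\in\mathcal E),\qquad\mu(I_+)=\tfrac12\mu(I)\quad(I\notin\mathcal E).$$
Every second generation splits evenly, so this defines an atomless Borel measure. Put
$$w(x)=\prod_{J\in\mathcal E:\ x\in J_+}|J|^{p/2-1},\qquad w_I=\prod_{J\in\mathcal E:\ I\subseteq J_+}|J|^{p/2-1}.$$

On $I$ we have $w\le w_I$. Since $1+(p/2-1)(1-p')=p'/2$, integrating one generation at a time gives
$$\langle\sigma\rangle_I\le w_I^{1-p'}\prod_{j\ge1}(1+4^{-jp'/2}).$$
Thus $w>0$ a.e., $w\in A_p$, and $\langle w\rangle_I\approx w_I$.

It follows that $\|h_I\|_{u,w}^u\approx m(I)^{u/2}\sum_\pm w_{I_\pm}\mu(I_\pm)^{1-u}$. In particular,
$$\|h_I\|_{p,w}^p\approx w_I\,\mu(I)^{1-p/2},\qquad\|h_I\|_{2,w}^2\approx\begin{cases}w_I,&I\notin\mathcal E,\\ w_I\big(|I|+|I|^{p/2-1}\big),&I\in\mathcal E.\end{cases}$$
The quantity $w_I\mu(I)^{1-p/2}$ changes by a bounded factor from parent to child. So (i) holds for every choice of $\mathcal E$.

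**Example 1: an unbalanced measure with an admissible weight.** Let $\mathcal E$ be infinite, with pairwise disjoint parents. Then $m(I)/m(\hat I)\approx|I|$ for $I\in\mathcal E$, so $\mu$ is not balanced.

For large $\lambda$, the family $\mathcal B_\lambda$ contains only members of $\mathcal E$, their parents and their children. Each point lies in at most three of these intervals, so (13) gives (ii). Hence every Haar shift is bounded on $L^p(w)$.

In contrast, one of $V_\pm,W_\pm$ is unbounded on unweighted $L^p(\mu)$, because $\|h_I\|_{L^p(\mu)}\approx m(I)^{1/p-1/2}$.

**Example 2: the Carleson condition is needed.** Let $\mathcal E$ consist of all dyadic subintervals of $[0,1)$ of length $4^{-j}$, $j\geq 1$. Given $\lambda$, every $K\subset[0,1)$ of length $2\cdot4^{-j}$ with $j$ large belongs to $\mathcal B_\lambda$, by comparison with a child. Its term in (ii) is $\approx w_K\mu(K)\approx w(K)$. The sum in (ii) therefore diverges for $R=[0,1)$.

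So one of $V_\pm,W_\pm$ is unbounded on $L^p(w)$, although $w\in A_p$ and its blocks are uniformly bounded on both $L^2(\mu)$ and $L^p(w)$. Thus (ii) cannot be omitted from Theorem C. The same example shows that the $L^1$ and $L^\infty$ normalization in Theorem A(b) cannot be replaced by an $L^2$ normalization.
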